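# Ultimate limits of weak-measurement protection and non-Markovianity of an atom in a dissipative cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well an atom in a dissipative cavity can be protected by operations applied before and after its storage, at every success probability. For any known initial state, we obtain in closed form the largest coherence that incoherent operations can deliver. For an unknown state, we obtain in closed form the largest fidelity over all local operations and two-way classical communication. The second result holds for every phase-covariant qubit channel, including thermal damping and dephasing. Whenever the classical fidelity can be exceeded, one weak measurement, one feed-forward bit and one reversal are optimal. For atom–cavity coupling $\Omega\ge\lambda_0/2$, where $\lambda_0$ is the cavity–reservoir coupling strength, we also prove that the trace-distance non-Markovianity equals the total revival of coherence, and we evaluate it to within an additive constant smaller than two.

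**Keywords:** quantum coherence, weak measurement, non-Markovianity, dissipative cavity

**PACS:** 03.65.Yz, 03.65.Ta, 03.67.Pp

## 1. Introduction

Coherence is a basic resource of quantum technology, and dissipation destroys it. For a qubit, the $l_1$ norm of coherence is $C(\rho)=2|\rho_{01}|$ [1]. A standard way to protect it is to measure the qubit weakly before the noise acts and to reverse the measurement afterwards [2,3]. Since the procedure can fail, its benefit has to be weighed against its success probability.

Liu, Zou and Fang [4] applied this method to an atom in a dissipative cavity. They studied numerically how the coherence depends on the initial state, the measurement strengths and the couplings, and they related its decay to non-Markovianity. C.-Q. Wang *et al.* [5] added feed-forward to the method and mapped numerically the fidelity–probability region of their scheme under amplitude damping. Most recently, M.-M. Wang [6] optimized two diagonal filters for teleportation through generalized amplitude damping with a prescribed minimum success probability. That work explicitly does not establish optimality over arbitrary local operations.

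Unrestricted optima are known in two other situations. The first is unit success probability. There Pal *et al.* [7] solved the one-use problem for qubit channels, Wakamura *et al.* [8] studied control before and after depolarizing noise, and Gamal *et al.* [9] proved that further uses of an antidegradable amplitude-damping channel do not help forward-assisted codes. The second is the processing of a fixed, already noisy state, studied for entanglement in Refs. [10,11] and solved for qubit coherence in Ref. [12].

In this paper we optimize the operations on both sides of the noise jointly, at every success probability. Theorem 1 replaces the numerical trends of Ref. [4] by the exact optimal coherence. Theorem 2, the main result, solves the unrestricted problem left outside Ref. [6], for a larger class of channels, and improves on all four operating points tabulated there. The scheme that attains it is that of Ref. [5]. What is new is the explicit optimal curve and the proof that no protocol exceeds it. Theorem 3 carries out the maximization in the definition of non-Markovianity.

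Section 2 sets up the model and the allowed protocols. Section 3 contains the theorems and their proofs, and Section 4 summarizes them.

## 2. Physical model

### 2.1. Atom in dissipative cavity

Let $|0\rangle$ and $|1\rangle$ be the ground and excited atomic states. The atom couples resonantly, with strength $\Omega$, to an initially empty cavity. The cavity leaks into a zero-temperature Lorentzian reservoir of width $\lambda$ and strength $\lambda_0$, peaked at the lower dressed transition.

Write $|E_0\rangle$ for the ground state and $|E_\pm\rangle$ for the one-excitation eigenstates of the Jaynes–Cummings Hamiltonian $H_{JC}$. With $J_\pm=|E_0\rangle\langle E_\pm|$, the master equation of Refs. [4,13] is

$$
\dot R=-i[H_{JC},R]+\sum_\pm\Gamma_\pm(t)\left(2J_\pm RJ_\pm^\dagger-\{J_\pm^\dagger J_\pm,R\}\right),\tag{1}
$$

where

$$
\Gamma_-=\int_0^t\kappa(\tau)\,d\tau,\qquad
\Gamma_+=\int_0^t\kappa(\tau)\cos\omega\tau\,d\tau,\qquad
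\kappa(t)=\frac{\lambda_0\lambda}{4}e^{-\lambda t},\qquad \omega=2\Omega .\tag{2}
$$

The dressed amplitudes decay by the factors

$$
a(t)=e^{-\int_0^t\Gamma_+},\qquad
b(t)=e^{-\int_0^t\Gamma_-}=\exp\left[-\frac{\lambda_0}{4\lambda}\left(\lambda t-1+e^{-\lambda t}\right)\right].\tag{3}
$$

An excited atom in an empty cavity is an equal superposition of $|E_\pm\rangle$. Its survival amplitude therefore has modulus

$$
g(t)=\tfrac12\left|a+be^{i\omega t}\right|.\tag{4}
$$

We put $\eta=g^2$ and $\gamma=1-\eta$. After we trace out the cavity and remove a known phase by a diagonal unitary, the atom undergoes the channel

$$
\mathcal E(|i\rangle\langle i|)=\sum_{j=0,1}n_{ij}|j\rangle\langle j|,\qquad
\mathcal E(|1\rangle\langle0|)=g|1\rangle\langle0|,\tag{5}
$$

with

$$
n_{00}=1,\qquad n_{01}=0,\qquad n_{10}=\gamma,\qquad n_{11}=\eta.\tag{6}
$$

Up to a phase, every phase-covariant qubit channel has the form (5), with $n_{ij}\ge0$, $n_{i0}+n_{i1}=1$ and $0\le g\le\sqrt{n_{00}n_{11}}$. Section 3.2 treats this whole class.

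For $t>0$ we have

$$
0<b<a<1.\tag{7}
$$

Indeed, $|\Gamma_+|<\Gamma_-$, so both $b$ and $b/a$ decrease. Also $\int_0^t\Gamma_+=\frac12\iint_{[0,t]^2}\kappa(|\tau-\tau'|)\cos\omega(\tau-\tau')\,d\tau\, d\tau'$, which is positive because the kernel has a positive Fourier transform. It follows that $0<\eta<1$.

### 2.2. Weak measurement and general protocols

A sender acts before the storage and a receiver acts after it. Each may use local ancillas, they may exchange classical messages, and they may reject a run. They share no prior entanglement, and one use of $\mathcal E$ is their only quantum link.

Resolving all local operations into Kraus operators, we can write the accepted part of any such protocol as

$$
\Lambda(\rho)=\sum_\alpha B_\alpha\,\mathcal E(M_\alpha\rho M_\alpha^\dagger)\,B_\alpha^\dagger ,\tag{8}
$$

where $M_\alpha$ and $B_\alpha$ are $2\times2$ matrices. They satisfy

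$$
\frac12\sum_\alpha \operatorname{Tr}(M_\alpha^\dagger M_\alpha)\,\|B_\alpha|1\rangle\|^2\le1 .\tag{9}
$$

To see this, run the same protocol on the input $I/2$, with $\mathcal E$ replaced by the channel that always outputs $|1\rangle$. The left side of Eq. (9) is then the acceptance probability. Distributing an entangled pair, filtering it and teleporting is a special case of Eq. (8).

We call a protocol *incoherent* if the sender applies an instrument $\{M_k\}$, the receiver applies an instrument $\{B_{kl}\}_l$ depending on $k$, and every Kraus operator has at most one nonzero entry in each column [1]. The filters of Ref. [4] are of this kind.

Our optimal protocols are described by two numbers $u,w>0$ with $uw\le1$. Set

$$
x_0=\frac{w}{u+w},\qquad x_1=\frac{u}{u+w},\qquad \beta_0=uw,\qquad\beta_1=1.\tag{10}
$$

The feed-forward scheme of Ref. [5] then has the two branches

$$
M_0=\operatorname{diag}(\sqrt{x_0},\sqrt{x_1}),\quad B_0=\operatorname{diag}(\sqrt{\beta_0},1);\qquad
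M_1=M_0\sigma_x,\quad B_1=\sigma_xB_0 .\tag{11}
$$

The products $y_{ij}=x_i\beta_j$ obey

$$
y_{10}=u^2y_{01},\qquad y_{00}=w^2y_{11},\qquad y_{01}+y_{11}=1.\tag{12}
$$

These relations will give equality in our bounds.

## 3. Discussions and results

### 3.1. Quantum coherence

For a known input $\rho$, the success probability is $P=\operatorname{Tr}\Lambda(\rho)$ and the delivered coherence is $C=2|\Lambda(\rho)_{01}|/P$. Reference [4] evaluates the $l_1$ norm on the unnormalized output, which gives the product $PC$. This explains why its best value occurs when no measurement is made.

Assume $\rho_{01}\ne0$, and define

$$
m=\min(\rho_{00},\rho_{11}),\qquad \chi=\frac{|\rho_{01}|}{\sqrt{\rho_{00}\rho_{11}}}.
$$

**Theorem 1.** *Consider the channel (5)–(6). For $0<u\le\sqrt{m/(1-m)}$, let*

$$
w=\max\left\{\sqrt{\eta+\gamma u^2},\ \frac{1-m}{m}\,u\right\},
$$

$$
P_C(u)=\frac{u(w^2+\gamma uw+\eta)}{u+w},\qquad
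C_*(u)=\frac{2\chi\sqrt\eta\,w}{w^2+\gamma uw+\eta}.\tag{13}
$$

*The largest coherence delivered by an incoherent protocol with $P\ge P_C(u)$ is $C_*(u)$. The values $P_C(u)$ cover $(0,1]$.*

**Proof.** An incoherent qubit Kraus operator is diagonal, is antidiagonal, or has its range spanned by one basis vector. Branches containing an operator of the last kind give a diagonal output. They add to $P$ but not to $\Lambda(\rho)_{01}$, and we omit them from the sums below.

Let $x_{k0},x_{k1}$ be the diagonal entries of $M_k\rho M_k^\dagger$. Its off-diagonal entry has modulus $\chi\sqrt{x_{k0}x_{k1}}$. If $\rho_{ii}=m$, one of its diagonal entries equals $m\|M_k|i\rangle\|^2$. Hence

$$
\sum_k(x_{k0}+x_{k1})\le1,\qquad \sum_k\min(x_{k0},x_{k1})\le m.\tag{14}
$$

Put $\beta_{kj}=\sum_l\|B_{kl}|j\rangle\|^2\le1$ and $z_k=\sqrt{x_{k0}x_{k1}\beta_{k0}\beta_{k1}}$. The triangle inequality and the Cauchy–Schwarz inequality in $l$ give

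$$
PC\le2\chi\sqrt\eta\sum_kz_k,\qquad
P\ge\sum_kP_k,\qquad
P_k=\beta_{k0}(x_{k0}+\gamma x_{k1})+\eta\beta_{k1}x_{k1}.\tag{15}
$$

Considering the two signs of $\beta_{k1}-\beta_{k0}$ separately, we find

$$
P_k\ge(x_{k0}+x_{k1})\min_j\beta_{kj}+\eta\,|\beta_{k1}-\beta_{k0}|\min_ix_{ki}.
$$

The right side is the value of $P_k$ after both pairs are reordered so that $x_{k1}\le x_{k0}$ and $\beta_{k0}\le\beta_{k1}$. Reordering leaves $z_k$ unchanged, so we may assume this order in Eq. (15).

For fixed $k$, write $y_{ij}=x_{ki}\beta_{kj}$. Since $z_k^2=y_{01}y_{10}=y_{00}y_{11}$, the arithmetic–geometric mean inequality yields

$$
\begin{aligned}
2(\gamma u+w)z_k&\le\gamma(y_{10}+u^2y_{01})+y_{00}+w^2y_{11}\\
&=P_k+\gamma u^2(y_{01}+y_{11})+(w^2-\eta-\gamma u^2)\,y_{11}.
\end{aligned}
$$

The last coefficient is nonnegative. Summing over $k$ and using Eq. (14), we obtain

$$
C\le\frac{\chi\sqrt\eta}{\gamma u+w}\left[1+\frac{\gamma u^2+m(w^2-\eta-\gamma u^2)}{P}\right].\tag{16}
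$$

This bound is nonincreasing in $P$, so it remains to attain it at $P=P_C(u)$.

Use an incoherent unitary to arrange $\rho_{11}=m$ and $\rho_{01}>0$. The numbers (10) satisfy $x_1\le m\le x_0$, so some $p\in[0,1]$ solves $px_1+(1-p)x_0=m$. Apply the complete instrument

$$
\begin{pmatrix}\sqrt{\frac{px_0}{1-m}}&0\\0&\sqrt{\frac{px_1}{m}}\end{pmatrix},\qquad
\begin{pmatrix}0&\sqrt{\frac{(1-p)x_0}{m}}\\ \sqrt{\frac{(1-p)x_1}{1-m}}&0\end{pmatrix},
$$

which is a standard deterministic incoherent conversion (cf. Ref. [12]). Both outcomes leave the state with populations $x_0,x_1$ and off-diagonal entry $\chi\sqrt{x_0x_1}$. After the storage, apply the reversal $B_0$ of Eq. (11). This is allowed because $uw\le1$ on the stated range, and it produces the values (13).

By Eq. (12), and because either $w^2=\eta+\gamma u^2$ or $x_1=m$, equality holds in Eq. (16). Finally, $P_C$ is continuous, tends to $0$ as $u\to0$, and equals $1$ at the upper endpoint, where $uw=1$. ∎

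As an example, take the input $(|0\rangle+|1\rangle)/\sqrt2$ and $\eta=1/4$, so that the unprotected coherence is $0.5$. Incoherent operations applied only after the storage cannot exceed the value of $\chi$ for the damped state [12], which is $1/\sqrt{2-\eta}\approx0.756$, at any probability. Theorem 1 with $u=1/\sqrt{33}$ gives $C=2\sqrt{33}/13\approx0.884$ at $P=13/88$.

The proof also settles the long-time behavior. By the Cauchy–Schwarz inequality and Eqs. (14) and (15), $(\sum_kz_k)^2\le Pm$. Every incoherent protocol therefore obeys

$$
PC^2\le4m\chi^2\eta\le2a^2=O\!\left(\exp\left[-\frac{\lambda_0\lambda^2\,t}{2(4\Omega^2+\lambda^2)}\right]\right).\tag{17}
$$

The plateau of coherence reported in Ref. [4] is thus transient for every finite $\Omega$ and every $\lambda>0$. No incoherent protocol with a fixed success probability makes it permanent.

### 3.2. Protection of an unknown state

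We now allow every protocol (8) and every channel (5). With $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, define

$$
P=\operatorname{Tr}\Lambda(I/2),\qquad
F=\frac1P\langle\Phi|(\mathrm{id}\otimes\Lambda)(|\Phi\rangle\langle\Phi|)|\Phi\rangle .\tag{18}
$$

For a uniformly random pure input, $P$ is the success probability and $\bar F=(2F+1)/3$ is the mean fidelity of the accepted runs. A random unitary applied at the start and undone at the end turns $\Lambda/P$ into a depolarizing channel with the same $F$ [14]. The coherence of every input, in every basis, is then multiplied by $(4F-1)/3$. Maximizing $F$ therefore maximizes the coherence that can be kept in this state-independent way.

By relabeling the levels, assume $n_{10}\ge n_{01}$. The main case is $n_{10}>0$ and $g^2>n_{01}n_{10}$. For $u_0=\sqrt{n_{01}/n_{10}}\le u<g/n_{10}$, let $w$ be the positive root of the quadratic equation

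$$
\frac{n_{00}w^2-n_{11}}{g+n_{00}w}=\frac{n_{10}u^2-n_{01}}{g-n_{10}u}.\tag{19}
$$

Both sides are increasing functions, so $w$ increases continuously from $w_0=\sqrt{n_{11}/n_{00}}$ to infinity. Since $u_0w_0\le1$, there is a unique $u_1\ge u_0$ at which $uw=1$. Define

$$
P_F(u)=\frac{u(n_{00}w^2+n_{11})+w(n_{10}u^2+n_{01})}{u+w},\qquad
F_*(u)=\frac{u(n_{00}w^2+2gw+n_{11})}{2(u+w)P_F(u)}.\tag{20}
$$

**Theorem 2.** *Let $\mathcal E$ be a phase-covariant qubit channel with $n_{10}\ge n_{01}$.*

*(i) Suppose $n_{10}>0$ and $g^2>n_{01}n_{10}$. For every positive $u\in[u_0,u_1]$, the largest $F$ over all protocols with $P\ge P_F(u)$ is $F_*(u)$, and the scheme (11) attains it. The values $P_F(u)$, $u\in[u_0,u_1]$, cover $[P_F(u_0),1]$. For $0<P\le P_F(u_0)$ the optimum is $F_*(u_0)$.*

*(ii) If $g^2\le n_{01}n_{10}$, the optimum is $1/2$ for every $P$. If $n_{01}=n_{10}=0$, it is $(1+g)/2$ for every $P$.*

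The difficulty is that $M_\alpha$ and $B_\alpha$ need not respect the symmetry of the channel. We handle this by comparing each branch with a diagonal one. For one branch, write

$$
M_\alpha=\sqrt2\sum_i|i\rangle\langle\xi_i|,\qquad B_\alpha=\sum_j|\zeta_j\rangle\langle j|,
$$

with arbitrary vectors $\xi_i,\zeta_j\in\mathbb C^2$. Let $P_\alpha$ and $\Delta_\alpha$ be the contributions of this branch to $P$ and to $\Delta=(2F-1)P$.

**Lemma.** *There are numbers $z\ge0$ and $0\le y_{ij}\le\|\xi_i\|^2\|\zeta_j\|^2$, with $y_{00}y_{11}=y_{01}y_{10}=z^2$, such that for all $\nu\in[0,1]$*

$$
\Delta_\alpha-\nu P_\alpha\le2gz-(1+\nu)(n_{01}y_{01}+n_{10}y_{10})-\nu(n_{00}y_{00}+n_{11}y_{11}).\tag{21}
$$

**Proof.** Put $U=\langle\xi_1|\xi_0\rangle\langle\zeta_0|\zeta_1\rangle$. Substituting Eq. (5) into Eq. (18) gives

$$
\begin{aligned}
P_\alpha&=\sum_{ij}n_{ij}\|\xi_i\|^2\|\zeta_j\|^2+2g\operatorname{Re}U,\\
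\Delta_\alpha+P_\alpha&=\sum_{ij}n_{ij}|\langle\xi_i|\zeta_j\rangle|^2+2g\operatorname{Re}\big(\langle\xi_1|\zeta_1\rangle\langle\zeta_0|\xi_0\rangle\big).
\end{aligned}\tag{22}
$$

Let $d_{ij}=\det(\xi_i,\zeta_j)$ be the determinant of the matrix with these two columns. Multiplicativity of the determinant gives

$$
|d_{ij}|^2=\|\xi_i\|^2\|\zeta_j\|^2-|\langle\xi_i|\zeta_j\rangle|^2,\qquad
\overline{d_{10}}\,d_{01}=U-\langle\xi_1|\zeta_1\rangle\langle\zeta_0|\xi_0\rangle .
$$

Consequently,

$$
\Delta_\alpha=-\sum_{ij}n_{ij}|d_{ij}|^2-2g\operatorname{Re}\big(\overline{d_{10}}\,d_{01}\big).\tag{23}
$$

This is a coordinate form of the partial-transpose expression for the singlet fraction used in Ref. [10]. The additional step needed here is a matching lower bound on $P_\alpha$.

Set $z=|d_{01}d_{10}|$ and $S=\|\xi_0\|\|\xi_1\|\|\zeta_0\|\|\zeta_1\|$. Then $\vartheta=z/S$ lies in $[0,1]$, where we take $\vartheta=0$ if $S=0$. Choose

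$$
y_{01}=|d_{01}|^2,\qquad y_{10}=|d_{10}|^2,\qquad y_{ii}=\vartheta\|\xi_i\|^2\|\zeta_i\|^2 .
$$

These numbers have the stated bounds and products. With $\epsilon=n_{00}|d_{00}|^2+n_{11}|d_{11}|^2$, Eq. (23) gives

$$
\Delta_\alpha\le2gz-n_{01}y_{01}-n_{10}y_{10}-\epsilon.\tag{24}
$$

Next we use the Plücker identity

$$
d_{00}d_{11}-d_{01}d_{10}=\det(\xi_0,\xi_1)\det(\zeta_0,\zeta_1).
$$

We have $|\det(\xi_0,\xi_1)|^2+|\langle\xi_1|\xi_0\rangle|^2=\|\xi_0\|^2\|\xi_1\|^2$, and likewise for the $\zeta_j$. The Cauchy–Schwarz inequality therefore gives

$$
z+|U|\le|d_{00}d_{11}|+|\det(\xi_0,\xi_1)\det(\zeta_0,\zeta_1)|+|U|\le|d_{00}d_{11}|+S.\tag{25}
$$

Because $g^2\le n_{00}n_{11}$, we also have

$$
\sum_in_{ii}\|\xi_i\|^2\|\zeta_i\|^2\ge2gS,\qquad \epsilon\ge2g|d_{00}d_{11}| .
$$

Inserting these bounds and Eq. (25) into Eq. (22), and using $\vartheta S=z$, we find

$$
P_\alpha\ge\sum_{ij}n_{ij}y_{ij}+2g(1-\vartheta)S-2g\big(S-z+|d_{00}d_{11}|\big)\ge\sum_{ij}n_{ij}y_{ij}-\epsilon .\tag{26}
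$$

Subtract $\nu$ times Eq. (26) from Eq. (24). The remainder $-(1-\nu)\epsilon$ is nonpositive, which proves Eq. (21). ∎

**Proof of Theorem 2.** For part (i), choose

$$
\nu=\frac{g-n_{10}u}{n_{10}u+n_{00}w}.
$$

Then $0<\nu\le g/(n_{00}w_0)\le1$. This choice and Eq. (19) give

$$
g=(1+\nu)n_{10}u+\nu n_{00}w,\qquad
\mu:=(1+\nu)(n_{10}u^2-n_{01})=\nu(n_{00}w^2-n_{11})\ge0 .
$$

For the numbers supplied by the Lemma, the arithmetic–geometric mean inequality yields

$$
2gz\le(1+\nu)n_{10}(y_{10}+u^2y_{01})+\nu n_{00}(y_{00}+w^2y_{11}).\tag{27}
$$

Equation (21) then becomes

$$
\Delta_\alpha-\nu P_\alpha\le\mu(y_{01}+y_{11})\le\mu\left(\|\xi_0\|^2+\|\xi_1\|^2\right)\|\zeta_1\|^2 .
$$

Summing over $\alpha$ and using Eq. (9), we conclude that every protocol satisfies

$$
2F-1\le\nu+\frac{\mu}{P}.\tag{28}
$$

Now take the scheme (11), with $y_{ij}=x_i\beta_j$ and $z=uw/(u+w)$. Summing Eqs. (22) and (23) over its two branches gives

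$$
P=\sum_{ij}n_{ij}y_{ij},\qquad \Delta=2gz-n_{01}y_{01}-n_{10}y_{10},
$$

which are the values (20). By Eq. (12), equality holds in Eq. (27), and hence in Eq. (28). The right side of Eq. (28) is nonincreasing in $P$, so the scheme is optimal among all protocols with $P\ge P_F(u)$.

At $u_1$ the reversal is the identity and $P_F=1$, so continuity gives the stated range. If $u_0>0$, then $\mu=0$ at $u_0$, and Eq. (28) gives $F\le F_*(u_0)$ at every probability. Rejecting runs at random attains this value for all $P\le P_F(u_0)$. If $u_0=0$, then $P_F(u_0)=0$ and nothing remains to prove.

For part (ii), suppose first that $g^2\le n_{01}n_{10}$. Equation (21) with $\nu=0$ gives $\Delta\le0$, and measuring and repreparing attains $F=1/2$. If $n_{01}=n_{10}=0$, Eq. (21) with $\nu=g$ gives $\Delta\le gP$, which the unprotected channel attains. ∎

For the atom in the cavity, Eq. (19) becomes linear in $w$. The whole optimal curve is given by $0<u\le\sqrt\eta$ and

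$$
w=\sqrt\eta+\frac{\gamma u^2}{\sqrt\eta-\gamma u},\qquad
P_F=\frac{u(w^2+\gamma uw+\eta)}{u+w},\qquad
F_*=\frac{(w+\sqrt\eta)^2}{2(w^2+\gamma uw+\eta)}.\tag{29}
$$

Its endpoint $P=1$, $F_*=(1+\eta)/2$ is the known deterministic optimum [7,9]. Near the other end,

$$
1-F_*=\frac{1-\eta}{4\eta}\,P+O(P^2),
$$

which is the least possible cost in probability of nearly perfect protection.

Table 1 compares Eqs. (20) and (29) with the optimized two-filter values in Table 1 of Ref. [6]. The two-filter protocol discards one outcome of the first measurement, whereas the scheme (11) uses both.

**Table 1.** Pairs $(\bar F,P)$, rounded to three decimals. The last column is obtained by substituting the stated $u$ into the closed formulas.

| $(n_{10},\,n_{01},\,g^2)$ | Ref. [6] | $u$ | Theorem 2 |
|---|---|---|---|
| $(0.5,\ 0,\ 0.5)$ | $(0.886,\ 0.500)$ | $0.63\,g$ | $(0.903,\ 0.504)$ |
| $(0.9,\ 0,\ 0.1)$ | $(0.704,\ 0.500)$ | $0.92\,g$ | $(0.727,\ 0.507)$ |
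| $(0.375,\ 0.125,\ 0.5)$ | $(0.838,\ 0.552)$ | $u_0$ | $(0.838,\ 0.656)$ |
| $(0.375,\ 0.125,\ 0.5)$ | $(0.825,\ 0.900)$ | $0.79$ | $(0.828,\ 0.916)$ |

### 3.3. Non-Markovianity

We return to the dynamics (1)–(6). The non-Markovianity $N$ of Breuer, Laine and Piilo [15] is the total increase over time of the trace distance between two evolving atomic states, maximized over the initial pair.

Under amplitude damping the optimal pair depends on the function $g(t)$. An equatorial pair is optimal when every revival starts from $g=0$ [16]. In a detuned model, numerical sampling instead selects $|0\rangle,|1\rangle$ [17]; see also Ref. [18]. Reference [4] reports this polar pair for the present model. Here $g$ never vanishes, so the argument of Ref. [16] does not apply.

**Theorem 3.** *Let $\Omega\ge\lambda_0/2$ and $\lambda>0$. Then*

$$
N=\int_{\dot g>0}\dot g\,dt,\tag{30}
$$

*which is the total revival of coherence of the state $(|0\rangle+|1\rangle)/\sqrt2$. If $N>0$, the only optimal pairs are antipodal pure states on the equator of the Bloch sphere. Moreover,*

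$$
L-\frac98\le N\le L+\frac{13}8,\qquad L=\frac\Omega\pi\int_0^\infty b(t)\,dt .\tag{31}
$$

**Proof.** Write $\phi=\omega t$ and $r=b/a$. The hypothesis gives $|\Gamma_+|\le\Gamma_-\le\lambda_0/4\le\omega/4$. From Eq. (2),

$$
\Gamma_+=\frac{\lambda\kappa(0)+\kappa(t)(\omega\sin\phi-\lambda\cos\phi)}{\lambda^2+\omega^2}.
$$

Thus $\Gamma_+\ge-\kappa/\omega$ at all times, and $\Gamma_+>0$ whenever $t>0$ and $\sin\phi\ge0$. Differentiating Eq. (4) gives

$$
\frac{d(g^2)}{dt}=-\frac{a^2}{2}\Psi,\qquad
\Psi=\Gamma_+(1+r\cos\phi)+\Gamma_-r(r+\cos\phi)+\omega r\sin\phi.\tag{32}
$$

*Step 1. Every maximal interval $[t_0,t_1]$ on which $g$ increases satisfies*

$$
g(t_0)+g(t_1)<1.\tag{33}
$$

We have $2g(t_1)<1+b(t_1)$, and $b$ decreases. So Eq. (33) follows whenever

$$
2g(t_0)\le1-b(t')\quad\text{for some }t'\le t_1.\tag{34}
$$

Take $\phi$ modulo $2\pi$. For $t>0$ and $\phi\in[0,\pi/2]$ we have $\Psi>0$, so $g$ decreases there. Three positions of $t_0$ remain.

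(a) Let $\phi(t_0)\in(\pi/2,\pi]$. If the interval contains the time $t'$ at which $\phi=\pi$, then $2g(t_0)\le a(t')-b(t')$, which gives Eq. (34). Otherwise $\phi(t_1)\in(\pi/2,\pi)$, and $\Psi(t_1)\le0$ forces $r+\cos\phi\le0$ at $t_1$. Then $4g(t_1)^2=a^2[1+r(r+2\cos\phi)]<1$, which gives Eq. (33) directly.

(b) Let $\phi(t_0)=\pi+\psi$ with $0<\psi\le\pi/2$. The condition $\Psi(t_0)=0$ reads

$$
ab(1-\cos\psi)\left[\omega\cot\tfrac\psi2-\Gamma_+-\Gamma_-\right]=(a-b)(a\Gamma_+-b\Gamma_-).
$$

During the preceding time span of length $(\pi/2+\psi)/\omega$ we have $\dot\Gamma_+=\kappa\cos\phi\le0$, and $a\le1$ at its start. Hence, at $t_0$,

$$
\frac{\pi/2+\psi}{\omega}\,\Gamma_+\le\ln\frac1a\le\frac{1-a}{a}.
$$

Combining these relations with $\Gamma_++\Gamma_-\le\omega/2$ gives

$$
ab(1-\cos\psi)\left(\cot\tfrac\psi2-\tfrac12\right)\left(\tfrac\pi2+\psi\right)\le(a-b)(1-a).
$$

The product of the last two factors on the left exceeds $1$: it is at least $(\sqrt3-\frac12)\frac\pi2$ for $\psi\le\pi/3$, and at least $5\pi/12$ otherwise. Therefore

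$$
4g(t_0)^2=(a-b)^2+2ab(1-\cos\psi)\le(a-b)^2+2(a-b)(1-a)\le(1-b)^2,
$$

which is Eq. (34) with $t'=t_0$.

(c) Let $\phi\in(3\pi/2,2\pi)$, and put $c=\cos\phi>0$ and $s=-\sin\phi>0$. Then

$$
\begin{aligned}
\dot\Psi={}&\kappa\left[c+(1+c)rc+r^2\right]\\
&+r\left[(\omega^2-\Gamma_-^2+\Gamma_+^2)c+2\omega\Gamma_-s-2\Gamma_-(\Gamma_--\Gamma_+)r\right]\\
\ge{}& r\Gamma_-^2(15c+8s-4)>0,
\end{aligned}
$$

because $c+s\ge1$. So $\Psi$ cannot turn negative in this range, and no interval of increase starts there. This proves Eq. (33).

*Step 2. The optimal pair.* Suppose the initial Bloch vectors differ by a vector of length $2\ell\le2$ and polar angle $\theta$. With $v=\cos^2\theta$, the trace distance is $\ell D_v(g)$, where $D_v(g)=g\sqrt{1-v+vg^2}$. It increases exactly when $g$ does. Now

$$
g-D_v(g)=g(1-g)\,\frac{v(1+g)}{1+\sqrt{1-v+vg^2}}.
$$

The fraction is nondecreasing on $[0,1]$, because the square root is at least $g$ and has derivative at most $1$. By Eq. (33), $g(1-g)$ is strictly larger at $t_1$ than at $t_0$. For $v>0$ it follows that

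$$
D_v(g(t_1))-D_v(g(t_0))<g(t_1)-g(t_0),
$$

while equality holds for $v=0$. Summing over all intervals proves Eq. (30). It also proves the statement about optimal pairs, since the sum is finite by the next step.

*Step 3. The bounds.* Let $T=\pi/\Omega$. The total increase of $a$ is at most $\int_0^\infty(\kappa/\omega)\,dt\le1/4$, so its total decrease is at most $5/4$. Since $b$ decreases from $1$,

$$
N\ge\sum_{n\ge1}\left[g(nT)-g\big((n-\tfrac12)T\big)\right]\ge\frac12\sum_{j\ge1}b(jT/2)-\frac58\ge L-\frac98 .
$$

For the upper bound, write $2g=a+bW$, where $W=(E-1)/r$ and $E=|1+re^{i\phi}|$. Then $|W|\le1$, with $W=1$ at $\phi=0$ and $W=-1$ at $\phi=\pi$. The derivative $\partial_\phi W$ has the sign of $-\sin\phi$. Since $E\ge|\sin\phi|$, we also have

$$
0\le\partial_rW=\frac{\sin^2\phi}{E(E+1+r\cos\phi)}\le1 .
$$

As $r$ decreases, $W$ does not increase during the first half of any period. During the second half, its net increase is $2$ and its total decrease is at most the drop of $r$. The drops of $r$ sum to at most $1$, and so do those of $b$. Therefore

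$$
2N\le\frac14+1+1+2\sum_{n\ge1}b\big((n-\tfrac12)T\big).
$$

By monotonicity of $b$, the last sum is at most $L+\frac12$. This proves Eq. (31). ∎

The hypothesis of Theorem 3 includes the case $\Omega=\lambda_0$ for which Ref. [4] computes $N$. The polar pair used there strictly underestimates $N$ whenever $N>0$.

The quantity $L$ decreases with $\lambda$, because $\Gamma_-$ increases with $\lambda$. To find its behavior for a narrow reservoir, put $t=\tau/\sqrt{\lambda_0\lambda}$. Then $b\to e^{-\tau^2/8}$ as $\lambda\to0$. The inequality $x-1+e^{-x}\ge x^2/(2+x)$ supplies the integrable bound $b\le e^{-\tau^2/(8+4\tau)}$ for $\lambda\le\lambda_0$. Dominated convergence and Eq. (31) give

$$
N\sim\Omega\sqrt{\frac{2}{\pi\lambda_0\lambda}}\qquad(\lambda\to0).\tag{35}
$$

For a broad reservoir, $L\to4\Omega/(\pi\lambda_0)$. Hence $N$ can be large even when the reservoir has no memory, because the cavity itself returns information to the atom.

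Finally, the optimal coherence of Theorem 1 at fixed $P$ is strictly increasing in $\eta$. If $\eta$ is raised to $\eta'$, replace $x_1$ by $\eta x_1/\eta'$ and keep the same reversal. The probability is unchanged, and the output off-diagonal element $\chi\sqrt{\eta x_1(1-x_1)\beta_0}$ grows. The optimally protected coherence therefore revives exactly when information flows back to the atom.

## 4. Conclusion

We have found the exact trade-off between protection and success probability for an atom stored in a dissipative cavity. Equation (13) gives the best coherence for any known state under incoherent operations. Equations (19) and (20) give the best fidelity for an unknown state under all local operations and classical communication, and Theorem 2 covers every phase-covariant qubit channel. Local ancillas, nondiagonal measurements and two-way communication bring no gain over weak measurement with one feed-forward bit and a reversal. To do better, one needs a resource outside this setting, such as more atoms, prior entanglement, control during the storage, or access to the cavity or the reservoir.

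Theorems 1 and 2 depend only on the form of the atomic channel, whereas Theorem 3 is proved for the master equation (1) with $\Omega\ge\lambda_0/2$. In that range the non-Markovianity is exactly the total revival of coherence, and it diverges as $\lambda^{-1/2}$ for a narrow reservoir.
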